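\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{tm}{Theorem}[section]
\newtheorem{lemma}[tm]{Lemma}
\newtheorem{cor}[tm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[tm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title[Strict Density Inequalities]{Strict Density Inequalities for Sampling and Interpolation in Reproducing Kernel Hilbert Spaces}
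\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the density inequalities of F\"uhr, Gr\"ochenig, Haimi, Klotz and Romero are strict. If balls of a fixed radius have bounded measure, then the critical density is attained by a set of sampling if and only if it is attained by a set of interpolation, and this happens exactly when some limit space has a Riesz basis of reproducing kernels. Otherwise both inequalities hold with a gap that depends only on the stability bounds. Under a second moment condition we bound the gap explicitly by a curvature of the kernel. For weighted Fock spaces on $\C^n$ the gap is at least a constant divided by the condition number, and this order is optimal. For kernels on $\R^d$ with integrable polynomial decay, we characterize the spaces in which strictness survives small perturbations. In the plane the criterion is that one Toeplitz operator has nonzero index.
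\end{abstract}

\maketitle

\section{Introduction}

Can a function be recovered stably from samples taken at exactly the Nyquist rate? For functions bandlimited to an interval it can. In the Bargmann--Fock space it cannot \cite{Seip}.

Both spaces are covered by the density theorem of F\"uhr, Gr\"ochenig, Haimi, Klotz and Romero \cite[Theorem 2.2, Corollary 4.1]{FGHKR}. For a large class of reproducing kernel Hilbert spaces $\cH\subseteq L^2(X,\mu)$ it states that
\begin{equation}\label{eq:old}
D_0^-(\Lambda)\ge1\ \text{ for sets of sampling},\qquad
D_0^+(\Lambda)\le1\ \text{ for sets of interpolation},
\end{equation}
where $D_0^\pm$ are the Beurling densities with respect to $k(y,y)\,d\mu(y)$. Bownik and van Velthoven \cite{BV1,BV2} showed that the value $1$ can be approached from both sides when $\mu$ is doubling at large scales. What remains is the case of equality, which has been studied for particular spaces:
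\begin{enumerate}
\item The inequalities are strict in weighted Fock spaces \cite{Seip,OS,GHOR}.
\item They are strict for localized Gabor systems \cite{AFK,GOR} and for smooth coherent systems on nilpotent Lie groups \cite{GRRV,EV2}. For Gabor frames, quantitative versions are in \cite{BGL,GRS}.
\item A frame or Riesz sequence of exponentials has critical density exactly when a weak limit of translates of its index set gives a Riesz basis \cite{EV1}.
\end{enumerate}
The strictness proofs in (1) and (2) follow Beurling: one deforms the set or the representation and applies \eqref{eq:old} to the deformed system. The result in (3) uses translation invariance. A general reproducing kernel Hilbert space has neither dilations nor translations.

In this paper we treat the case of equality in the axiomatic setting of \cite{FGHKR}. The results are easiest to state in the plane. Let $P$ be the orthogonal projection onto $\cH$.

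\begin{tm}\label{tm:intro}
Let $\cH\subseteq L^2(\C)$ have a reproducing kernel with $\inf_x k(x,x)>0$ and
\begin{equation}\label{eq:decay}
|k(x,y)|\le C(1+|x-y|)^{-\sigma}
\end{equation}
for some $\sigma>2$. Then $f\mapsto P(fz/|z|)$ is a Fredholm operator on $\cH$. Denote its index by $\ind\cH$.
\begin{itemize}
\item[(i)] If $\ind\cH\ne0$, then every set of sampling with bounds $A,B$ has $D_0^-(\Lambda)\ge1+\delta$, and every set of interpolation with bounds $A,B$ has $D_0^+(\Lambda)\le1-\delta$. Here $\delta>0$ depends only on $\cH$ and $A/B$. If $\sigma>3$, one can take $\delta=cA/B$.
\item[(ii)] If $\ind\cH=0$, then for every $\epsilon>0$ there is a space $\tilde\cH$ of the same kind, with $\|P-\tilde P\|+\sup_x\|k_x-\tilde k_x\|<\epsilon$, that has a Riesz basis of reproducing kernels.
\end{itemize}
\end{tm}

Part (i) is false for $\sigma=2$, the order $A/B$ cannot be improved, and (ii) is false without the perturbation. Behind Theorem~\ref{tm:intro} are three general results.
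\begin{itemize}
\item[(a)] Theorem~\ref{tm:equality} gives a necessary and sufficient condition for strictness on metric measure spaces. It extends the principle of Enstad and van Velthoven \cite{EV1} to spaces without symmetry. A limit space then differs from $\cH$, so sets of critical density must also be constructed in $\cH$ itself.
\item[(b)] Theorem~\ref{tm:gap} adds an explicit correction term to \eqref{eq:old}. In particular, it makes the theorem of \cite{GHOR} quantitative.
\item[(c)] Theorem~\ref{tm:euclid} characterizes, in every dimension, the spaces on $\R^d$ all of whose small perturbations satisfy strict inequalities.
\end{itemize}

The invariants that we use come from mathematical physics. Our curvature is a form of the noncommutative Chern number, whose invariance and relation to a Fredholm index go back to \cite{Co,BES,ASS}. Luef \cite{Lu} connected curvature with the Balian--Low theorem on lattices. Chern numbers and $K$-theory obstruct localized Wannier bases \cite{MMP,LS,LT,RP}, and Bols \cite{Bo} proved the converse on $\Z^2$. The step that leads to a density gap is the following: a projection that carries curvature, and whose derivative is controlled, cannot have small trace.

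There are two limitations. We keep the weak annular decay property, so spaces of exponential growth remain excluded. Also, the gap is explicit only when the curvature detects it.

Section~2 contains the assumptions and the two general theorems. Section~3 collects the lemmas, and Section~4 gives the proofs. Section~5 treats Euclidean space and proves Theorem~\ref{tm:intro}. Section~6 contains applications and counterexamples.

\section{The Strict Density Theorems}

\subsection{Assumptions}
Conditions (A) and (B) are those of \cite{FGHKR} and are assumed throughout. We exclude the trivial case of bounded $X$.

\smallskip\noindent
(A) \textbf{Metric and measure.} The metric $d$ is $\mu\otimes\mu$-measurable, the open balls $B_r(x)$ have finite measure, $\inf_x\mu(B_r(x))>0$ for some $r$, and
\begin{equation*}\tag{WAD}
\lim_{r\to\infty}\sup_{x\in X}\frac{\mu(B_{r+1}(x)\setminus B_r(x))}{\mu(B_r(x))}=0.
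\end{equation*}

\noindent
(B) \textbf{The kernel.} The closed subspace $\cH\subseteq L^2(X,\mu)$ has a reproducing kernel, $f(x)=\langle f,k_x\rangle$ with $k_x(y)=k(y,x)$, such that:
\begin{itemize}
\item[(D)] $0<C_1\le k(x,x)\le C_2$ for all $x$;
\item[(WL)] $\zeta(\rho):=\sup_x\big(\int_{X\setminus B_\rho(x)}|k_x|^2\,d\mu\big)^{1/2}\to0$ as $\rho\to\infty$;
\item[(HAP)] $\sup_x\sum_{\lambda\in\Lambda\setminus B_\rho(x)}|k(x,\lambda)|^2\to0$ as $\rho\to\infty$, whenever $\{k_\lambda\}_{\lambda\in\Lambda}$ is a Bessel sequence.
\end{itemize}

\noindent
(C) \textbf{Two further conditions}, assumed only where stated.
\begin{itemize}
\item[(UB)] $M_r:=\sup_x\mu(B_r(x))<\infty$ for every $r$.
\item[(M)] For a given measurable $w:X\to\C$, we have $\vartheta(t)\to0$ as $t\to0$, where
\[
\vartheta(t)^2=\sup_y\int_X|w(x)-w(y)|^2\min\{1,|t|\,|w(x)-w(y)|\}^2\,|k(x,y)|^2\,d\mu(x).
\]
\end{itemize}
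Condition (M) says that the second moments of $|k_y|^2$ with respect to $w$ converge uniformly in $y$.

\subsection{Densities, limit spaces and curvature}
A set $\Lambda\subseteq X$ is a \emph{set of sampling} with bounds $A,B$ if $\{k_\lambda\}_{\lambda\in\Lambda}$ is a frame for $\cH$ with these bounds. It is a \emph{set of interpolation} with bounds $A,B$ if
$A\|a\|^2\le\|\sum a_\lambda k_\lambda\|^2\le B\|a\|^2$ for $a\in\ell^2(\Lambda)$. A set with both properties is \emph{complete interpolating}. We write $V_\Lambda$ for the closed span of $\{k_\lambda\}_{\lambda\in\Lambda}$.

With $d\nu=k(y,y)\,d\mu$, put
\[
D_0^-(\Lambda)=\liminf_{r\to\infty}\inf_x\frac{\#(\Lambda\cap B_r(x))}{\nu(B_r(x))},\qquad
D_0^+(\Lambda)=\limsup_{r\to\infty}\sup_x\frac{\#(\Lambda\cap B_r(x))}{\nu(B_r(x))}.
\]
We call $\cH$ \emph{strict} if equality never occurs in \eqref{eq:old}. In the notation of \cite{FGHKR}, $D_0^-(\Lambda)\ge1+\delta$ implies $D^\pm(\Lambda)\ge(1+\delta)\mathrm{tr}^\pm(k)$, and $D_0^+(\Lambda)\le1-\delta$ implies $D^\pm(\Lambda)\le(1-\delta)\mathrm{tr}^\pm(k)$. So a gap in \eqref{eq:old} improves all four inequalities of \cite[Theorem 2.2]{FGHKR}.

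\begin{definition}
Let $(x_j)$ be a sequence in $X$ and $\omega$ a free ultrafilter on $\mathbb N$. Let $X_\infty$ consist of the sequences $\by=(y_j)$ with $\sup_jd(x_j,y_j)<\infty$, where sequences that agree for $\omega$-almost all $j$ are identified. It carries the pseudometric $\lim_\omega d(y_j,z_j)$. The reproducing kernel Hilbert space $\cH_\infty$ on $X_\infty$ with kernel $k(\by,\bz)=\lim_\omega k(y_j,z_j)$ is called a \emph{limit space} of $\cH$.
\end{definition}

\begin{definition}
If $w$ satisfies (M), the \emph{curvature} of $k$ with respect to $w$ is
\[
c_w(y)=\dist\big(\overline{(w-w(y))}\,k_y,\cH\big)^2-\dist\big((w-w(y))k_y,\cH\big)^2,
\]
with distances taken in $L^2(X,\mu)$. We set
\[
\gamma=\liminf_{r\to\infty}\inf_x\frac1{\nu(B_r(x))}\Big|\int_{B_r(x)}c_w\,d\mu\Big|.
\]
\end{definition}

\subsection{Main results}

\begin{tm}\label{tm:equality}
Assume {\rm(UB)}. The following are equivalent.
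\begin{itemize}
\item[(a)] Some set of sampling has $D_0^-(\Lambda)=1$.
\item[(b)] Some set of interpolation has $D_0^+(\Lambda)=1$.
\item[(c)] Some limit space of $\cH$ has a complete interpolating set.
\end{itemize}
If these conditions fail, then for all $0<A\le B$ there is $\delta>0$ such that
\begin{equation}\label{eq:new}
\begin{aligned}
D_0^-(\Lambda)&\ge1+\delta&&\text{for all sets of sampling with bounds }A,B,\\
D_0^+(\Lambda)&\le1-\delta&&\text{for all sets of interpolation with bounds }A,B.
\end{aligned}
\end{equation}
\end{tm}

\begin{tm}\label{tm:gap}
Assume that $w$ satisfies {\rm(M)} and that $\gamma>0$. Then $\cH$ is strict. More precisely:
\begin{itemize}
\item[(i)] If $t>0$ and $\vartheta(t)^2\le C_1\gamma A/(256B)$, then \eqref{eq:new} holds with
\[
\delta=\frac{\gamma\,t^2}{256}\,\frac AB.
\]
\item[(ii)] If $w$ is Lipschitz, $|k(x,y)|\le C(1+d(x,y))^{-\sigma}$ and
\[\sup_x\int_X(1+d(x,y))^{1-\sigma}d\mu(y)<\infty,\]
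then \eqref{eq:new} holds with $\delta=c\gamma A/B$, where $c>0$ is independent of $A$ and $B$.
\end{itemize}
\end{tm}

\section{Discussion of the Hypotheses and Auxiliary Lemmas}

\subsection{Metric and measure}
Condition (UB) holds whenever the metric and the measure are invariant under a transitive group. It cannot be removed from Theorem~\ref{tm:equality}.

Indeed, let $X$ be a disjoint union of sets $X_n$ with $n+1$ points, $n\ge1$, with counting measure. Give distinct points of $X_n$ and $X_m$ the distance $|n-m|+1/2$. For $x\in X_n$ and large $r$, the ball $B_r(x)$ has measure comparable to $r(n+r)$ and its unit shell has measure $O(n+r)$. So (A) holds. Let $\cH$ consist of the functions with sum zero on each $X_n$. Its kernel is block diagonal with entries $\delta_{xy}-1/(n+1)$, so (B) holds. The set $X$ is a set of sampling with $D_0^\pm(X)=1$. But the Gram matrix of $p$ points of $X_n$ has the eigenvalue $1-p/(n+1)$. Hence a nonempty set of interpolation with lower bound $A$ has $D_0^+\le1-A$.

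\subsection{The reproducing kernel}

\begin{lemma}\label{lem:basic}
\begin{itemize}
\item[(i)] Let $\{k_\lambda\}_{\lambda\in\Lambda}$ have Bessel bound $B$. For fixed $R$ and $r\to\infty$, uniformly in $x$,
\begin{equation}\label{eq:count}
\begin{aligned}
\#(\Lambda\cap B_r(x))&=O(\mu(B_r(x))),\\
\#(\Lambda\cap B_r(x)\setminus B_{r-R}(x))&=o(\mu(B_r(x))).
\end{aligned}
\end{equation}
Under {\rm(UB)}, $\#(\Lambda\cap B_r(x))\le C_rB$ with $C_r$ independent of $x$ and $\Lambda$.
\item[(ii)] The functions in $\cH$ and in its limit spaces tend to zero at infinity.
\item[(iii)] Under {\rm(UB)}, the set $\{k_y:y\in B_r(x)\}$ contains an $\epsilon$-net whose cardinality is bounded in terms of $r$ and $\epsilon$ only.
\item[(iv)] Sets of sampling exist.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We argue as in \cite[Lemma 3.7]{FGHKR}. Fix $\rho$ with $\zeta(\rho)^2\le C_1/2$. If a measurable set $S'$ contains the $\rho$-neighborhood of $S$, then
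\[
\tfrac12C_1\#(\Lambda\cap S)\le\int_{S'}\sum_\lambda|k(y,\lambda)|^2d\mu(y)\le BC_2\,\mu(S').
\]
The claims follow, since (WAD) extends to shells of any fixed width \cite[Lemma 3.5]{FGHKR}.

(ii) Cauchy--Schwarz gives $|k(x,y)|\le2\sqrt{C_2}\,\zeta(d(x,y)/2)$. Every function in these spaces is a uniform limit of finite combinations of kernels.

(iii) The operator $K=P1_{B_{r+\rho}(x)}$ has $\|K\|_\HS^2\le C_2M_{r+\rho}$, so it is within $\eta$ of an operator of rank at most $C_2M_{r+\rho}/\eta^2$. Also $\|k_y-Kk_y\|\le\zeta(\rho)$ for $y\in B_r(x)$. Thus our bounded set lies arbitrarily close to a subspace whose dimension is bounded independently of $x$.

(iv) The operators $P1_{B_r(x)}$ are Hilbert--Schmidt, so $\cH$ is separable. By Freeman and Speegle \cite{FS}, every bounded continuous frame for a separable Hilbert space, over a $\sigma$-finite measure space, contains a sequence that is a frame. Apply this to $\{k_x\}_{x\in X}$. By (D) the number of repetitions of a point is bounded, so repetitions can be deleted.
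\end{proof}

\subsection{An averaged trace}\label{sec:trace}
Let $(f_\lambda)_{\lambda\in\Lambda}$ be a Bessel sequence in $\cH$, indexed by points of $X$ with repetitions allowed. Call it \emph{admissible} if \eqref{eq:count} holds and
\begin{equation}\label{eq:adm}
\sup_\lambda\int_{X\setminus B_R(\lambda)}|f_\lambda|^2d\mu+\sup_x\sum_{\lambda\notin B_R(x)}|f_\lambda(x)|^2\to0\qquad(R\to\infty).
\end{equation}
Every Bessel sequence of reproducing kernels is admissible.

All operators below act on $L^2(X,\mu)\oplus\ell^2(\Lambda)$. Let $\Pi$ be the projection onto $\ell^2(\Lambda)$, and let $Tf=(\langle f,f_\lambda\rangle)_\lambda$, so that $T=\Pi TP$. A function on $X$ acts by multiplication on both summands, and $\chi_S$ denotes the indicator of $S$.

Fix balls $\Omega_n=B_{r_n}(x_n)$ with $r_n\to\infty$, put $\chi_n=\chi_{\Omega_n}$, and fix a free ultrafilter $\omega$. The bounded operators $S$ with $\|[S,\chi_n]\|_\HS^2=o(\nu(\Omega_n))$ form a unital $*$-algebra $\cM$. Those that also satisfy $\|S\chi_n\|_\HS^2=O(\nu(\Omega_n))$ form a $*$-ideal $\cA$. It carries the Hilbert seminorm
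\[
\|S\|_\tau^2=\lim_\omega\frac{\|S\chi_n\|_\HS^2}{\nu(\Omega_n)}.
\]
Commuting $\chi_n$ through the operators shows that
\[
\|S^*\|_\tau=\|S\|_\tau,\qquad\|USV\|_\tau\le\|U\|\,\|S\|_\tau\|V\|\qquad(U,V\in\cM).
\]
So the involution extends to the Hilbert space completion $\cL$ of $\cA$. The algebra $\cM$ acts on $\cL$ from both sides, compatibly with adjoints.

For a projection $E\in\cA$ put $\tau(E)=\|E\|_\tau^2$. This is additive on orthogonal projections. For a partial isometry $U\in\cA$ we have $\tau(U^*U)=\|U\|_\tau^2=\tau(UU^*)$.

Suppose that $(f_\lambda)$ is a frame or a Riesz sequence with bounds $A,B$. To treat both cases at once, put
\[
(\Theta,P_0,P_1)=\begin{cases}(T,P,\Pi)&\text{for a frame},\\(T^*,\Pi,P)&\text{for a Riesz sequence}.\end{cases}
\]
Then $AP_0\le\Theta^*\Theta\le BP_0$, so $Z=P_0-\Theta^*\Theta/B$ has norm less than $1$. The polar part and the pseudoinverse of $\Theta$ are
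\begin{equation}\label{eq:polar}
U=B^{-1/2}\Theta(I-Z)^{-1/2},\qquad\Theta^+=B^{-1}(I-Z)^{-1}\Theta^*.
\end{equation}
We have $U^*U=P_0$, $Q:=UU^*=\Theta\Theta^+\le P_1$ and $\|\Theta^+\|\le A^{-1/2}$. Define the \emph{defect projection} and the \emph{defect measure} by
\[
E=P_1-Q,\qquad\beta(S)=\|E\chi_S\|_\HS^2.
\]
For a set of interpolation, $\beta(S)=\int_S\dist(k_y,V_\Lambda)^2d\mu(y)$.

The next lemma is \eqref{eq:old} in the form of an identity. For frames it is a version of the relation between density and frame measure in \cite{BCHL,BV1}.

\begin{lemma}\label{lem:defect}
The operators $P,\Pi,T,U,\Theta^+,E$ belong to $\cA$. With $D=\lim_\omega\#(\Lambda\cap\Omega_n)/\nu(\Omega_n)$,
\[
\tau(P)=1,\quad\tau(\Pi)=D,\quad\tau(Q)=\tau(P_0),\quad\tau(E)=\lim_\omega\frac{\beta(\Omega_n)}{\nu(\Omega_n)}=|D-1|.
\]
\end{lemma}

\begin{proof}
We have $\|P\chi_n\|_\HS^2=\nu(\Omega_n)$, $\|T\chi_n\|_\HS^2\le B\nu(\Omega_n)$, and
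\[
\|[T,\chi_n]\|_\HS^2=\sum_{\lambda\in\Omega_n}\int_{X\setminus\Omega_n}|f_\lambda|^2d\mu+\int_{\Omega_n}\sum_{\lambda\notin\Omega_n}|f_\lambda|^2d\mu.
\]
Split the outer sum and the outer integral at radius $r_n-R$. For large $R$ the inner parts are an arbitrarily small multiple of $\nu(\Omega_n)$, by \eqref{eq:adm}. The shells contribute $o(\nu(\Omega_n))$, by \eqref{eq:count}, (WAD) and the bounds $\|f_\lambda\|^2\le B$, $\sum_\lambda|f_\lambda(y)|^2\le BC_2$. So $T\in\cA$. The same argument gives $P\in\cA$, and $\Pi\in\cA$ by \eqref{eq:count}.

Since $\|[Z^m,\chi_n]\|_\HS\le m\|Z\|^{m-1}\|[Z,\chi_n]\|_\HS$, the power series in \eqref{eq:polar} belong to $\cM$. Hence $U,\Theta^+,E\in\cA$, and $0\le\tau(E)=\tau(P_1)-\tau(P_0)$.
\end{proof}

\subsection{Curvature of projections}
Write $w=u_1+iu_2$ and
\[
\alpha^j_t(S)=e^{itu_j}Se^{-itu_j},\qquad\Delta^j_tS=\frac{\alpha_t^j(S)-S}{it}.
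\]
The maps $\alpha^j_t$ extend to commuting unitary operators on $\cL$. Let $\cD$ be the set of $S\in\cA$ for which $\partial_jS=\lim_{t\to0}\Delta_t^jS$ exists in $\cL$ for $j=1,2$. Put $\nabla_\pm=\partial_1\pm i\partial_2$ and $\partial_jI=0$. Formally, $\nabla_+S=[w,S]$ and $\nabla_-S=[\bar w,S]$. Note that $(\nabla_\pm S)^*=-\nabla_\mp(S^*)$.

\begin{lemma}\label{lem:calc}
The set $\cD$ is a $*$-algebra on which the Leibniz rule holds. If $Z\in\cD$, $\|Z\|<1$ and $(a_m)$ is bounded, then $\sum_{m\ge1}a_mZ^m\in\cD$. Moreover,
\begin{equation}\label{eq:parts}
\|\nabla_+S\|_\tau=\|\nabla_-S\|_\tau\qquad(S\in\cD).
\end{equation}
\end{lemma}

\begin{proof}
Let $S,S'\in\cD$. For $Y\in\cA$ we have $\|(\alpha^j_t(S)-S)Y\|_\tau\le\|\alpha^j_t(S)-S\|_\tau\|Y\|\to0$. By density, $\alpha_t^j(S)Y\to SY$ for all $Y\in\cL$. So we may pass to the limit in
$\Delta_t^j(SS')=(\Delta_t^jS)S'+\alpha_t^j(S)\Delta_t^jS'$.

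The power series converges in $\cL$, and $\|\Delta_t^j(Z^m)\|_\tau\le m\|Z\|^{m-1}\|\Delta_t^jZ\|_\tau$. Hence it can be differentiated termwise.

The adjoint of $\Delta_t^j$ on $\cL$ is $\Delta_{-t}^j$. Therefore
$\langle\Delta_t^1S,\Delta_t^2S\rangle=\langle\Delta_{-t}^2S,\Delta_{-t}^1S\rangle$.
In the limit $\langle\partial_1S,\partial_2S\rangle$ is real, which is \eqref{eq:parts}.
\end{proof}

For a projection $F\in\cD$ write $F^\perp=I-F$ and define
\[
c(F)=\|F^\perp\nabla_-F\|_\tau^2-\|F^\perp\nabla_+F\|_\tau^2.
\]
Differentiating $F=F^2$ gives
\begin{equation}\label{eq:proj}
F^\perp\nabla_\pm F=(\nabla_\pm F)F=-(F\nabla_\mp F)^*,\qquad F(\nabla_\pm F)F=0.
\end{equation}

\begin{lemma}\label{lem:chern}
If $F,G\in\cD$ are mutually orthogonal projections, then $c(F+G)=c(F)+c(G)$. If $U\in\cD$ is a partial isometry, then $c(U^*U)=c(UU^*)$.
\end{lemma}

\begin{proof}
For mutually orthogonal projections in $\cD+\C I$ put
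\[n(G,F)=\|G\nabla_-F\|_\tau^2-\|G\nabla_+F\|_\tau^2.\]
Differentiating $GF=0$ gives $G\nabla_\pm F=(F\nabla_\mp G)^*$, so $n$ is antisymmetric. It is additive in the first argument by Pythagoras, and hence in both. With $H=I-F-G$,
\[
c(F)+c(G)=n(H,F)+n(G,F)+n(H,G)+n(F,G)=n(H,F+G)=c(F+G).
\]

Now let $F=U^*U$ and $G=UU^*$. Differentiating $U=GU$, $U=UF$ and $F=U^*U$ gives, in turn,
\begin{gather*}
G^\perp\nabla_\pm U=G^\perp(\nabla_\pm G)U,\qquad(\nabla_\pm U)F^\perp=U(\nabla_\pm F)F^\perp,\\
U^*(\nabla_+U)F=\big(U^*(\nabla_-U)F\big)^*.
\end{gather*}
By Pythagoras and \eqref{eq:proj},
\[
\|\nabla_\pm U\|_\tau^2=\|G^\perp\nabla_\pm G\|_\tau^2+\|F^\perp\nabla_\mp F\|_\tau^2+\|U^*(\nabla_\pm U)F\|_\tau^2.
\]
The last term does not depend on the sign. Subtracting and using \eqref{eq:parts}, we get $c(G)=c(F)$.
\end{proof}

\section{Proofs of Theorems \ref{tm:equality} and \ref{tm:gap}}

\subsection{The case of equality}

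\begin{proof}[Proof of Theorem \ref{tm:equality}]
Suppose that for some $A,B$ no $\delta>0$ satisfies \eqref{eq:new}. This is the case, in particular, under (a) or (b). Steps 1 and 2 deduce (c). Steps 3 and 4 show that (c) implies (b) and (a).

\smallskip
\textbf{Step 1: choice of the centers.}
For every $j$ choose a set $\Lambda_j$ of sampling or of interpolation, with bounds $A,B$, whose density $D_j$ satisfies $D_j\le2$ and $jM_j|D_j-1|\le1$. Here $D_j$ means $D_0^-(\Lambda_j)$ in the first case and $D_0^+(\Lambda_j)$ in the second. Let $T_j,E_j,\beta_j$ be the associated objects of Section~\ref{sec:trace}. Choose $\rho_i$ with $M_i\zeta(\rho_i)^2\le4^{-i}$, and put
\[
h_{ij}(y)=\sum_{\lambda\in\Lambda_j\setminus B_{\rho_i}(y)}|k(y,\lambda)|^2,\qquad
\Phi_j(x)=j\beta_j(B_j(x))+\sum_{i=1}^j2^i\int_{B_i(x)}h_{ij}\,d\mu.
\]

Fix $j$, and take balls $\Omega_n=B_{r_n}(x_n)$ along which $\#(\Lambda_j\cap\Omega_n)/\nu(\Omega_n)\to D_j$. Separating the points inside and outside $\Omega_n$ gives
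\[
\int_{\Omega_n}h_{ij}\,d\mu\le\#(\Lambda_j\cap\Omega_n)\,\zeta(\rho_i)^2+\|[T_j,\chi_n]\|_\HS^2.
\]
By Fubini's theorem and Lemma~\ref{lem:defect},
\[
\lim_\omega\frac1{\nu(\Omega_n)}\int_{B_{r_n-j}(x_n)}\Phi_j\,d\mu\le jM_j|D_j-1|+D_j\sum_i2^iM_i\zeta(\rho_i)^2\le3.
\]
By (D) and (WAD) there is a point $z_j$ with $\Phi_j(z_j)\le C:=4C_2$. Thus
\begin{equation}\label{eq:centers}
\beta_j(B_j(z_j))\le C/j,\qquad\int_{B_i(z_j)}h_{ij}\,d\mu\le C2^{-i}\quad(i\le j).
\end{equation}

\smallskip
\textbf{Step 2: the limit set.}
Form the limit space along $(z_j)$. Let $\Gamma\subseteq X_\infty$ consist of the sequences whose $j$-th term lies in $\Lambda_j$ for $\omega$-almost all $j$.

If $\Lambda_j$ is a set of sampling and $a$ is supported in $\Lambda_j\cap B_j(z_j)$, then
\[
\|T_j^*a\|^2\ge A(\|a\|^2-\|E_ja\|^2)\ge A(1-C/j)\|a\|^2.
\]
For a set of interpolation the lower bound $A\|a\|^2$ is given. Passing to the limit on finite subsets, we see that $\Gamma$ is a set of interpolation with bounds $A,B$.

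Let $f=\sum_la_lk_{\by^l}\in\cH_\infty$ be a finite sum, and put $f_j=\sum_la_lk_{y_j^l}$. Then $\|f\|=\lim_\omega\|f_j\|$ and $f(\by)=\lim_\omega f_j(y_j)$. By (WL), $\eta_i:=\sup_j\|f_j1_{X\setminus B_i(z_j)}\|$ tends to zero. Splitting $f_j$ along $B_j(z_j)$ and along $B_i(z_j)$, and using \eqref{eq:centers}, we obtain for $i\le j$
\begin{align*}
\|E_jf_j\|&\le(C/j)^{1/2}\|f_j\|+\eta_j,\\
\Big(\sum_{\lambda\in\Lambda_j\setminus B_{i+\rho_i}(z_j)}|f_j(\lambda)|^2\Big)^{1/2}&\le(C2^{-i})^{1/2}\|f_j\|+B^{1/2}\eta_i.
\end{align*}
In both cases $A(\|f_j\|^2-\|E_jf_j\|^2)\le\sum_{\lambda\in\Lambda_j}|f_j(\lambda)|^2$; for a set of sampling, $E_jf_j=0$. The number of points of $\Lambda_j$ in $B_{i+\rho_i}(z_j)$ is bounded in $j$, by Lemma~\ref{lem:basic}(i). Taking first the limit along $\omega$ and then $i\to\infty$ gives
\[
A\|f\|^2\le\sum_{\by\in\Gamma}|f(\by)|^2.
\]
This extends to $\cH_\infty$ by density, and (c) follows.

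\smallskip
\textbf{Step 3: returning to $X$.}
Let $\Gamma$ be complete interpolating, with bounds $A,B$, in the limit space along $(x_j)$.

\emph{Claim.} Given $m\in\mathbb N$, $\eta>0$ and a finite-dimensional subspace $W\subseteq\cH$, there are $z\in X$ and a finite set of interpolation $F\subseteq X$, with bounds $A/2,2B$, such that
\[
\|P_{V_F}P_W\|\le\eta,\qquad\dist(k_y,V_F)\le1/m\quad(y\in B_m(z)).
\]

For $g\in\cH$ put $g_\infty(\by)=\lim_\omega g(y_j)$. This function belongs to $\cH_\infty$, because $|\sum\bar a_lg_\infty(\by^l)|\le\|g\|\,\|\sum a_lk_{\by^l}\|$. Let $g^1,\dots,g^q$ be an orthonormal basis of $W$. Choose a finite set $\Gamma_0\subseteq\Gamma$ with
\begin{equation}\label{eq:W}
\sum_l\sum_{\by\in\Gamma\setminus\Gamma_0}|g^l_\infty(\by)|^2<A\eta^2/2.
\end{equation}
If $x_j\to\infty$ along $\omega$, then $g^l_\infty=0$ by Lemma~\ref{lem:basic}(ii), and we take $\Gamma_0=\emptyset$. Otherwise $X_\infty$ contains a copy of $X$ and is unbounded, while the finitely many biorthogonal functions belonging to $\Gamma_0$ tend to zero at infinity. In either case there is $\bz\in X_\infty$ such that $\dist(k_\by,V_{\Gamma\setminus\Gamma_0})<1/(2m)$ for all $\by$ within distance $m$ of $\bz$.

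By Lemma~\ref{lem:basic}(iii), choose $y_j^1,\dots,y_j^p\in B_m(z_j)$ whose kernels form a $1/(2m)$-net for $\{k_y:y\in B_m(z_j)\}$, with $p$ independent of $j$. There is a finite set $\Gamma_1\subseteq\Gamma\setminus\Gamma_0$ with $\dist(k_{\by^l},V_{\Gamma_1})<1/(2m)$ for $l\le p$. Let $F$ be the set of $j$-th terms of the elements of $\Gamma_1$, and let $z=z_j$. For $\omega$-almost all $j$, the set $F$ has bounds $A/2,2B$ and satisfies the distance estimate. Moreover, by \eqref{eq:W},
\[
\|P_{V_F}P_W\|^2\le\frac2A\sum_l\sum_{\lambda\in F}|g^l(\lambda)|^2<\eta^2.
\]
This proves the claim.

Apply it inductively, with $W=\sum_{i<m}V_{F_i}$ and $\eta=4^{-m-1}$, to obtain sets $F_m$ and points $v_m$. Then $\|P_{V_{F_i}}P_{V_{F_m}}\|\le2^{-i-m-2}$ for $i\ne m$, and the matrix of these bounds has norm less than $1/2$. Hence $\Lambda=\bigcup F_m$ is a set of interpolation, and
\begin{equation}\label{eq:local}
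\dist(k_y,V_\Lambda)\le1/m\qquad(y\in B_m(v_m)).
\end{equation}
Lemma~\ref{lem:defect} with $\Omega_n=B_n(v_n)$ gives $D=1$. Thus $D_0^+(\Lambda)=1$, which is (b).

\smallskip
\textbf{Step 4: a set of sampling.}
Let $\Lambda_0$ be any set of sampling, with bounds $A_0,B_0$. By Lemma~\ref{lem:basic}(i) we can choose $m_n\ge n$ so large that the balls $B'_n=B_n(v_{m_n})$ satisfy
\[
\sum_n\#(\Lambda_0\cap B_n')\,m_n^{-2}\le A_0/4.
\]
Put $\Lambda_1=\Lambda_0\cap\bigcup B_n'$. Decompose $f\in\cH$ along $V_\Lambda$ and its orthogonal complement. By \eqref{eq:local},
\[
\|f\|_{\ell^2(\Lambda_1)}\le\sqrt{B_0}\,\|P_{V_\Lambda}f\|+\tfrac12\sqrt{A_0}\,\|f\|\le C\|f\|_{\ell^2(\Lambda)}+\tfrac12\sqrt{A_0}\,\|f\|.
\]
The sampling inequality for $\Lambda_0$ now gives
\[
\tfrac12\sqrt{A_0}\,\|f\|\le\|f\|_{\ell^2(\Lambda_0\setminus\Lambda_1)}+C\|f\|_{\ell^2(\Lambda)}.
\]
So $\Lambda'=\Lambda\cup(\Lambda_0\setminus\Lambda_1)$ is a set of sampling. It agrees with $\Lambda$ on every $B_n'$, whence $D_0^-(\Lambda')\le D_0^+(\Lambda)=1$. This is (a).
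\end{proof}

\subsection{The curvature estimate}

\begin{proof}[Proof of Theorem \ref{tm:gap}]
Take $f_\lambda=k_\lambda$ in Section~\ref{sec:trace}. Choose the balls so that $D=D_0^-(\Lambda)$ for a set of sampling and $D=D_0^+(\Lambda)$ for a set of interpolation. By Lemma~\ref{lem:defect} we have to bound $\tau(E)$ from below. Note that
\begin{equation}\label{eq:DB}
C_1D\le\|T^*\|_\tau^2=\|TP\|_\tau^2\le B.
\end{equation}

\textbf{Step 1: the defect carries the curvature.}
For real $s$,
\[
\Big|\frac{e^{its}-1}{it}-s\Big|\le2|s|\min\{1,|ts|\}.
\]
The kernel of $P$ has the columns $k_y$. So the column of $\Delta_t^jP$ at $y$ differs from $(u_j-u_j(y))k_y$ by at most $2\vartheta(t)$ in $L^2$. The same holds for $T^*$, whose columns are the $k_\lambda$. The difference quotients are therefore Cauchy in $\cL$. Hence $P,T\in\cD$ and, by \eqref{eq:DB},
\begin{equation}\label{eq:err}
\|\partial_jP-\Delta_t^jP\|_\tau\le\frac{2\vartheta(t)}{\sqrt{C_1}},\qquad
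\|\partial_j\Theta-\Delta_t^j\Theta\|_\tau\le\frac{2\sqrt B\,\vartheta(t)}{\sqrt{C_1}}.
\end{equation}
The uniform convergence of the columns also gives
\begin{equation}\label{eq:cP}
c(P)=\lim_\omega\frac1{\nu(\Omega_n)}\int_{\Omega_n}c_w\,d\mu.
\end{equation}
Clearly $\partial_j\Pi=0$, so $c(\Pi)=0$. By \eqref{eq:polar} and Lemma~\ref{lem:calc}, $U,\Theta^+,E\in\cD$. Lemma~\ref{lem:chern} yields
\[
|c(E)|=|c(P_1)-c(P_0)|=|c(P)|\ge\gamma.
\]

\textbf{Step 2: curvature forces trace.}
Since $E=P_1-\Theta\Theta^+$ and $E\Theta=0$,
\[
E\partial_jE=E\partial_jP_1-E(\partial_j\Theta)\Theta^+.
\]
By \eqref{eq:proj}, $|c(E)|\le\max_\pm\|E\nabla_\pm E\|_\tau^2$. Therefore
\begin{equation}\label{eq:key}
\sqrt\gamma\le\sum_{j=1}^2\Big(\|E\partial_jP_1\|_\tau+A^{-1/2}\|E\partial_j\Theta\|_\tau\Big).
\end{equation}
We have $\|ES\|_\tau\le\tau(E)^{1/2}\|S\|$ for $S\in\cM$. Also $\|\Delta_t^jP_1\|\le2/t$ and $\|\Delta_t^j\Theta\|\le2\sqrt B/t$. With \eqref{eq:err} and $A\le B$ we obtain
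\[
\sqrt\gamma\le8\sqrt{\frac BA}\,\Big(\frac{\tau(E)^{1/2}}t+\frac{\vartheta(t)}{\sqrt{C_1}}\Big).
\]
Under the hypothesis of (i), the term containing $\vartheta(t)$ is at most $\sqrt\gamma/2$. This proves (i).

For (ii), fix $\rho$ with $\zeta(\rho)^2\le C_1/2$. Then
\[
\sum_\lambda(1+d(x,\lambda))^{1-\sigma}\le C\sum_\lambda\int_{B_\rho(\lambda)}|k(y,\lambda)|^2(1+d(x,y))^{1-\sigma}d\mu(y)\le C'B.
\]
The kernels of $\Delta_t^jP$ and $\Delta_t^jT$ are bounded by $C(1+d)^{1-\sigma}$. By Schur's test, $\|\Delta_t^jP\|\le C$ and $\|\Delta_t^j\Theta\|\le C\sqrt B$, uniformly in $t$. Letting $t\to0$ and using \eqref{eq:key}, we get $\gamma\le C(B/A)\tau(E)$.
\end{proof}

\section{Off-Diagonal Decay in Euclidean Space}

\subsection{Statement}
Fix $\sigma>d$. Let $\cK_\sigma$ be the class of reproducing kernel Hilbert spaces in $L^2(\R^d)$ that satisfy \eqref{eq:decay} and $\inf_xk(x,x)>0$. We give it the distance $\|P-\tilde P\|+\sup_x\|k_x-\tilde k_x\|$. These spaces satisfy (A), (B) and (UB); see \cite[Section 4.1]{FGHKR}.

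Let $\cR$ be the uniform Roe algebra, the norm closure of the bounded band matrices on $\ell^2(\Z^d)$. Matrices over $\cR$ act on $\ell^2(\Z^d\times\{1,\dots,N\})$, and we enlarge $N$ freely. When measuring distances, we identify an index with its component in $\Z^d$.

Projections over $\cR$ are \emph{equivalent}, written $F\sim G$, if $F=U^*U$ and $G=UU^*$ for a matrix $U$ over $\cR$. Recall that $\|F-G\|<1$ implies $F\sim G$. A \emph{coordinate projection} $\Pi_I$ is the projection onto $\ell^2(I)$ for a set $I$ of indices. Put
\[
G_d=K_0(\cR)\big/\langle\text{classes of coordinate projections}\rangle,
\]
and write $[F]$ for the class of $F$ in $G_d$.

A \emph{limit operator} $S_\infty$ of a matrix $S$ over $\cR$ is an entrywise limit of translates $(S_{a+x_j,b+x_j})$, where $x_j\in\Z^d$ and $|x_j|\to\infty$. Every such sequence has a subsequence along which the limit exists. Approximation by band matrices shows that the convergence is $*$-strong and that $S_\infty$ is again a matrix over $\cR$. So limits respect products and adjoints.

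A family $(f_a)_{a\in I}$, with $I\subseteq\Z^d\times\{1,\dots,N\}$, is \emph{localized} if $|f_a(x)|\le C(1+|x-a|)^{-\sigma}$. Localized families in $\cH$ are admissible. Every $\cH\in\cK_\sigma$ has a localized frame: relabel the kernels of a set of sampling. The Gram matrix $TT^*$ of such a frame decays with exponent $\sigma$ and has closed range. Hence the projection $Q$ onto $\ran T$ is a matrix over $\cR$.

\begin{tm}\label{tm:euclid}
Let $\cH\in\cK_\sigma$, and let $Q$ belong to any localized frame of $\cH$.
\begin{itemize}
\item[(i)] Every neighborhood of $\cH$ contains a space with a complete interpolating set if and only if $[Q]=0$.
\item[(ii)] Some neighborhood of $\cH$ consists of strict spaces if and only if $[Q_\infty]\ne0$ for every limit operator $Q_\infty$ of $Q$.
\end{itemize}
\end{tm}

\subsection{Three lemmas}

\begin{lemma}\label{lem:stable}
Let $Q,\tilde Q$ belong to localized frames of $\cH,\tilde\cH\in\cK_\sigma$, with $\|P-\tilde P\|<1$. Then $Q\sim\tilde Q$. Moreover, uniformly in $x$ as $r\to\infty$,
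\begin{equation}\label{eq:traces}
\Tr(\chi_{B_r(x)}Q)=\nu(B_r(x))+o(r^d),\qquad
\Tr(\chi_{B_r(x)}(F-G))=o(r^d)\ \text{ if }F\sim G.
\end{equation}
In particular, $\tilde\nu(B_r(x))=\nu(B_r(x))+o(r^d)$.
\end{lemma}

\begin{proof}
The matrix $\tilde TT^*$ decays with exponent $\sigma$. It maps $\ran Q$ isomorphically onto $\ran\tilde Q$ and vanishes on $\ker Q$. Its polar part gives the equivalence.

Band matrices belong to the algebra $\cA$ of the full index set, and by norm approximation so does every matrix over $\cR$. Thus $\tau(F)=\tau(G)$. Lemma~\ref{lem:defect} gives $\tau(Q)=\tau(P)$. Both identities hold for every sequence of balls and every ultrafilter, which proves \eqref{eq:traces}.
\end{proof}

Call a projection $F$ \emph{full} if $\inf_x\Tr(\chi_{B_R(x)}F)>0$ for some $R$. By \eqref{eq:traces}, $Q$ and its limit operators are full.

\begin{lemma}\label{lem:cancel}
A full projection $F$ with $[F]=0$ is equivalent to a coordinate projection.
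\end{lemma}

\begin{proof}
There are $c,R>0$ such that each ball of radius $R$ contains an index $a$ with $F_{aa}\ge c$. Let $I_0$ contain one such index in $B_R(x)$ for each $x\in L\Z^d$. Approximate $F$ within $c/4$ by a band matrix. For large $L$, the compression of that matrix to $I_0$ is diagonal, so $\Pi_{I_0}F\Pi_{I_0}\ge\frac c2\Pi_{I_0}$. The polar decomposition of $F\Pi_{I_0}$ then shows that
\[
F\sim F_1\oplus\Pi_{I_0}
\]
for a projection $F_1$ with $[F_1]=0$.

By the definition of $K_0$, there are coordinate projections with $F_1\oplus\Pi_1\sim\Pi_2$. So there is $V$ with
\[
V^*V=\Pi_1,\qquad VV^*\le\Pi_2,\qquad F_1\sim\Pi_2-VV^*.
\]
Choose a band matrix $V'=\Pi_2V'\Pi_1$, of bandwidth $b$, with $\|V-V'\|\le1/20$. Partition $\Z^d$ into cubes of side $\ell$. Write $\Pi_1=\Pi'+\Pi''$, where $\Pi''$ collects the indices within distance $b$ of another cube.

The matrix $V'\Pi'$ is block diagonal with respect to the cubes. Its range projection $G\le\Pi_2$ is also block diagonal, and $\|G-V\Pi'V^*\|<1$. Diagonalizing each block shows that $\Pi_2-G$ is equivalent to a coordinate projection. Hence so is
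\[
\Pi_2-V\Pi'V^*=(\Pi_2-VV^*)+V\Pi''V^*\sim F_1\oplus\Pi''.
\]

Each cube contains $O(\ell^{d-1})$ indices of $\Pi''$ and, for large $\ell$, at least $c'\ell^d$ indices of $I_0$. Matching indices within the cubes gives $\Pi_{I_0}\sim\Pi''\oplus\Pi'''$ with a coordinate projection $\Pi'''$. Thus $F\sim(F_1\oplus\Pi'')\oplus\Pi'''$.
\end{proof}

We use Jaffard's theorem \cite{Ja}: for $\sigma>d$, the matrices with $|S_{ab}|\le C(1+|a-b|)^{-\sigma}$ form a Banach algebra that is inverse-closed in the bounded operators on $\ell^2$. By holomorphic functional calculus, it contains the pseudoinverses of its positive elements with closed range.

\begin{lemma}\label{lem:perturb}
Let $(h_a)_{a\in I}$ be a localized Riesz sequence in $\cH\in\cK_\sigma$. Every neighborhood of $\cH$ contains a space $\tilde\cH$ with a set of interpolation $\Lambda$ that is the image of $I$ under a bijection of bounded displacement. If $(h_a)$ is a Riesz basis, then $\Lambda$ is complete interpolating.
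\end{lemma}

\begin{proof}
Let $S:\ell^2(I)\to\cH$ be the synthesis operator, $S^+=(S^*S)^{-1}S^*$ and $\eta=1/(2N)$. Partition $\R^d$ into cubes of integer side $\ell$. For each cube, choose in the concentric cube of side $\ell/2$ as many points of $\eta\Z^d$ as the full cube has indices of $I$. Let $\Lambda$ be the set of chosen points, and put $Y=(h_a(\lambda))_{\lambda,a}$.

If $\lambda$ and $a$ lie in different cubes, then $|\lambda-a|\ge\ell/4$. Given $\epsilon>0$, Schur's test shows that for large $\ell$ the matrix $Y$ is within $\epsilon$ of its block diagonal part. The blocks are square. Raising their singular values to at least $\epsilon$ gives a block diagonal matrix $Y_1$ with
\[
\|Y_1-Y\|\le2\epsilon,\qquad\|Y_1^{-1}\|\le1/\epsilon.
\]

Fix $\psi\in C_c^\infty(B_{\eta/2}(0))$ with $\psi(0)=1$, and define
\[
Jf=f+\sum_{\lambda\in\Lambda}\big((Y_1-Y)S^+f\big)_\lambda\,\psi(\cdot-\lambda),\qquad\tilde\cH=J\cH.
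\]
Then $\|Jf-f\|+\sup|Jf-f|\le C\epsilon\|f\|$, with $C$ independent of $\ell$ and $\epsilon$. For small $\epsilon$, therefore, $\tilde\cH$ is a reproducing kernel Hilbert space and $\|P-\tilde P\|=O(\epsilon)$. Further,
\[
\langle Jf,\tilde k_x-k_x\rangle=(Jf-f)(x)-\langle Jf-f,k_x\rangle=O(\epsilon)\|f\|.
\]
Hence $\|\tilde k_x-\tilde Pk_x\|=O(\epsilon)$, and so $\sup_x\|\tilde k_x-k_x\|=O(\epsilon)$.

By Jaffard's theorem, $J$ maps a localized frame of $\cH$ to a localized frame $(\tilde f_a)$ of $\tilde\cH$. The same theorem shows that
$\tilde k(x,y)=\sum_{a,b}\tilde f_a(x)\,((\tilde T\tilde T^*)^+)_{ab}\,\overline{\tilde f_b(y)}$
satisfies \eqref{eq:decay}. So $\tilde\cH\in\cK_\sigma$.

Finally, $(JSc)|_\Lambda=Y_1c$. The restriction map $\tilde\cH\to\ell^2(\Lambda)$, which is bounded because $\Lambda$ is separated, is therefore onto. It is bijective if $S$ is onto.
\end{proof}

\subsection{Proof of Theorem \ref{tm:euclid}}
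(i) Suppose that $\tilde\cH$ has a complete interpolating set and $\|P-\tilde P\|<1$. The kernels of that set form a localized frame for which $\tilde Q$ is a coordinate projection. So $[Q]=0$ by Lemma~\ref{lem:stable}.

Conversely, let $[Q]=0$. Lemma~\ref{lem:cancel} gives $V$ with $V^*V=\Pi_I$ and $VV^*=Q$. Choose a band matrix $W=W\Pi_I$ with $\|W-V\|\le1/4$. Then $QW:\ell^2(I)\to\ran Q$ is an isomorphism. Consequently
\begin{equation}\label{eq:basis}
h_a=T^*QW\delta_a=\sum_bW_{ba}f_b\qquad(a\in I)
\end{equation}
is a localized Riesz basis of $\cH$; here $f_b=0$ for unused indices $b$. Apply Lemma~\ref{lem:perturb}.

\smallskip
(ii) Suppose that $\tilde\cH$ is not strict and $\|P-\tilde P\|<1$. By Theorem~\ref{tm:equality} it has a set of sampling with $D_0^-=1$. Use its kernels as localized frame, so that $\tilde Q=\Pi-E$. Step 1 of the proof of Theorem~\ref{tm:equality} gives points $z_j$ with $\beta(B_j(z_j))\to0$. For large $j$ choose $x_j\in\Z^d\cap B_{j/2}(z_j)$, with $|x_j|\to\infty$. Along this sequence $E_\infty=0$. Pass to a subsequence along which $\Pi$ and the partial isometry of Lemma~\ref{lem:stable} have limits. Then $Q_\infty\sim\tilde Q_\infty=\Pi_\infty$, so $[Q_\infty]=0$.

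Conversely, let $[Q_\infty]=0$ for the limit along $(x_j)$. Apply Lemma~\ref{lem:cancel} to $Q_\infty$ and choose $I$ and $W$ as in (i), so that $\|Q_\infty Wc\|\ge\frac34\|c\|$ on $\ell^2(I)$. Let $I_m=I\cap B_m(0)$, and let $W_{m,j}$ be the translate by $x_j$ of the finite matrix $W\Pi_{I_m}$.

Fix $m$ and let $j\to\infty$. Eventually $QW_{m,j}$ is bounded below by $1/2$ on $\ell^2(I_m+x_j)$, and its finitely many columns tend weakly to zero. As in Step 3 of the proof of Theorem~\ref{tm:equality}, we can therefore choose $j(m)$ inductively so that the columns of all $QW_{m,j(m)}$ form a Riesz sequence. With $v_m=x_{j(m)}$, we can also arrange that the balls $B_m(v_m)$ are disjoint and that
\[
|\Tr(\chi_{B_m(v_m)}Q)-\Tr(\chi_{B_m(0)}Q_\infty)|\le1.
\]
Applying $T^*$ to these columns gives a localized Riesz sequence in $\cH$, indexed by $\bigcup_m(I_m+v_m)$. Since $\Pi_I\sim Q_\infty$, \eqref{eq:traces} yields $\#I_m=\nu(B_m(v_m))+o(m^d)$.

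Lemmas~\ref{lem:perturb} and \ref{lem:stable} now provide, arbitrarily near $\cH$, a space $\tilde\cH$ with a set of interpolation $\Lambda$ such that
\[
\#(\Lambda\cap B_m(v_m))\ge\tilde\nu(B_m(v_m))-o(m^d).
\]
This space is not strict.\qed

\subsection{The line and the plane}
We have $\cR=\ell^\infty(\Z^d)\rtimes\Z^d$. For a $C^*$-algebra $\mathcal B$ with an automorphism $\alpha$, the theorem of Pimsner and Voiculescu \cite{PV} gives natural exact sequences
\[
0\to\operatorname{coker}(1-\alpha_*|K_i(\mathcal B))\to K_i(\mathcal B\rtimes\Z)\to\ker(1-\alpha_*|K_{1-i}(\mathcal B))\to0,
\]
in which the first map is induced by inclusion.

The group $K_1(\ell^\infty(\Z^d))$ vanishes, and $K_0(\ell^\infty(\Z^d))$ consists of the bounded integer-valued functions. After taking the crossed product by the first shift, $K_0$ is therefore generated by coordinate projections, and $K_1$ consists of the functions invariant under that shift. Hence $G_1=0$: on the line, the spaces with a complete interpolating set are dense in $\cK_\sigma$. A second application identifies $G_2$ with the functions invariant under both shifts. So $G_2\cong\Z$.

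\begin{proof}[Proof of Theorem \ref{tm:intro}]
Let $u(z)=z/|z|$, with $u(0)=1$. Then $u(x)-u(y)\to0$ as $x\to\infty$ with $|x-y|$ bounded. Truncating kernels shows that $u$ commutes modulo compact operators with $P$, with $T$, and with all matrices over $\cR$. So the compressions of $u$ to $\cH$ and to the ranges of projections over $\cR$ are Fredholm.

The index of the latter is additive, invariant under equivalence, and zero on coordinate projections. It defines a homomorphism $G_2\to\Z$. This homomorphism sends $[Q]$ to $\ind\cH$, because the isomorphism $T:\cH\to\ran Q$ intertwines the two compressions modulo compact operators.

On the Fock space $\cF=\{Fe^{-|z|^2/2}\in L^2(\C):F\text{ entire}\}$, the compression of $u$ is a weighted unilateral shift with positive weights. Thus $\ind\cF=-1$, and the complex conjugate space has $\ind\overline\cF=1$. The homomorphism is onto, hence bijective. Part (ii) now follows from Theorem~\ref{tm:euclid}(i).

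For (i), let $w(z)=z$. It satisfies (M) because $\sigma>2$. By \eqref{eq:hol} below, $\cF$ has curvature $1/\pi$, so $\overline\cF$ has curvature $-1/\pi$. Let $q=\ind\cH$. Add to $\cH$ either $q$ copies of $\cF$ (if $q>0$) or $|q|$ copies of $\overline\cF$ (if $q<0$). The sum is a space on $\C\times\{0,\dots,|q|\}$, with the metric $\max\{|z-z'|,1_{i\ne i'}\}$.

The direct sum of the projections $Q$ of the summands is full and has class zero. So \eqref{eq:basis} gives a localized Riesz basis of the sum. Its analysis operator belongs to $\cD$, by the argument for \eqref{eq:err} with $h_a$ in place of $k_\lambda$. By Lemma~\ref{lem:chern}, the projection onto the sum has curvature $c(\Pi)=0$, for every sequence of balls. In view of \eqref{eq:cP}, the curvature of $\cH$ satisfies
\[
\frac1{\pi r^2}\int_{B_r(x)}c_w(y)\,dy\to-\frac q\pi\qquad\text{uniformly in }x.
\]
Hence $\gamma\ge|q|/(\pi C_2)>0$, and Theorem~\ref{tm:gap} applies. Its part (ii) applies when $\sigma>3$.
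\end{proof}

\section{Examples}

\subsection{Complex analysis}
Let $\cH=\{Fe^{-\phi}\in L^2(\C^n):F\text{ entire}\}$ satisfy (B), and (M) with $w(z)=z_1$. Then $(w-w(y))k_x\in\cH$ for all $x,y$. This function vanishes at $y$, so $\overline{(w-w(y))}\,k_y$ is orthogonal to every $k_x$. Therefore
\begin{equation}\label{eq:hol}
c_w(y)=\int_{\C^n}|z_1-y_1|^2\,|k(z,y)|^2\,dz.
\end{equation}
For a fixed large $\rho$, the mass of $|k_y|^2$ in $B_\rho(y)$ is at least $C_1/2$. Since $|k|\le C_2$, at most $C_1/4$ of it lies in $\{|z_1-y_1|<\eta\}$ for a fixed small $\eta$. Thus $c_w\ge C_1\eta^2/4$, and every such space is strict. No convexity or smoothness of $\phi$ was used.

If $\phi\in C^2$ and $aI\le(\partial^2\phi/\partial z_j\partial\bar z_l)\le bI$ with $a>0$, then (D) holds and $|k(z,y)|\le Ce^{-c|z-y|}$; see \cite{GHOR} and the references there. Theorem~\ref{tm:gap}(ii) gives the following quantitative form of the strict inequalities of \cite{GHOR}.

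\begin{cor}
For such $\phi$ there is $c>0$ such that sets of sampling with bounds $A,B$ have $D_0^-(\Lambda)\ge1+cA/B$, and sets of interpolation with bounds $A,B$ have $D_0^+(\Lambda)\le1-cA/B$.
\end{cor}

By \cite[Theorem 1.1]{BGL}, square lattices of normalized density $D$ slightly above $1$ are sets of sampling for $\cF$ with $A/B$ comparable to $D-1$. So the order $A/B$ is optimal here and in Theorems~\ref{tm:intro} and \ref{tm:gap}.

\subsection{Invariant spaces}
Let $X$ be a locally compact group with a left-invariant metric whose balls are relatively compact. Let $k(x,y)$ be a continuous function of $y^{-1}x$. Then the kernel of every limit space is the pullback of $k$ under the surjection $\by\mapsto\lim_\omega x_j^{-1}y_j$. Condition (c) of Theorem~\ref{tm:equality} therefore says that $\cH$ itself has a complete interpolating set.

For Paley--Wiener spaces, the resulting equivalence is due to Enstad and van Velthoven \cite{EV1}. For the coherent systems on groups of polynomial growth that satisfy (B), as in \cite[Section 5.3]{FGHKR}, we obtain a dichotomy: either the orbit contains a Riesz basis, or its frames and Riesz sequences satisfy \eqref{eq:new}.

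\subsection{The exponent $\sigma=2$}
We use the slowly decaying Wannier functions of the lowest Landau level; compare \cite{RZE}. Let $g(t)=2^{1/4}e^{-\pi t^2}$, and let $\pi(z)$, $z\in\R^2$, be the time-frequency shifts. The map $Vf(z)=\langle f,\pi(z)g\rangle$ is an isometry of $L^2(\R)$ into $L^2(\R^2)$. Its range is $\cF$ up to a dilation, a reflection and a unimodular factor, so it has nonzero index.

The Zak transform $\mathcal Zg$ is smooth and has exactly one zero $s_0$ in the unit square, which is nondegenerate. Define $h$ by $\mathcal Zh=\mathcal Zg/|\mathcal Zg|$. Then $\{\pi(\lambda)h\}_{\lambda\in\Z^2}$ is an orthonormal basis.

For $z\in[0,1]^2$ and $\lambda\in\Z^2$, the number $|Vh(z+\lambda)|$ is the modulus of a Fourier coefficient, at a frequency of length $|\lambda|$, of the periodic function $\mathcal Zh\cdot\overline{\mathcal Z\pi(z)g}$. The derivatives of order $j$ of this function are $O(|s-s_0|^{-j})$. Cut it off smoothly at distance $1/|\lambda|$ from $s_0$, and integrate the outer part by parts three times. This gives $|Vh(z)|\le C(1+|z|)^{-2}$.

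Now redefine each function $Vf$ on the null set $\Z^2$ by $Vf(\lambda)=\langle f,\pi(\lambda)h\rangle$. The projection $P$, and hence the index, is unchanged. The new kernel satisfies $k(x,x)=1$ and \eqref{eq:decay} with $\sigma=2$, and $\Z^2$ is complete interpolating. Thus Theorem~\ref{tm:intro}(i) fails for $\sigma=2$.

\subsection{A strict space of index zero}
For $n\in\Z$ and $i\in\{0,1\}$, stretch the strip $n+i/2\le\operatorname{Re}z<n+(i+1)/2$ horizontally onto the strip $n\le\operatorname{Re}z<n+1$ in the sheet $\C\times\{i\}$. This defines a bijection $\C\to\C\times\{0,1\}$ that doubles area and has bounded displacement. Let $\cH$ be the pullback of $\cF\oplus\overline\cF$.

Then $\cH\in\cK_\sigma$ for every $\sigma$, $k(x,x)=2/\pi$, and $\ind\cH=-1+1=0$. A set of sampling for $\cH$ splits into one for $\cF$ and one for $\overline\cF$, each of lower Beurling density greater than $1/\pi$. So $D_0^->1$, and $\cH$ is strict by Theorem~\ref{tm:equality}. The perturbation in Theorems~\ref{tm:intro}(ii) and \ref{tm:euclid} therefore cannot be omitted.

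\begin{thebibliography}{99}
\bibitem{AFK} G. Ascensi, H. G. Feichtinger, N. Kaiblinger, \emph{Dilation of the Weyl symbol and Balian--Low theorem}, Trans. Amer. Math. Soc. 366 (2014).
\bibitem{ASS} J. Avron, R. Seiler, B. Simon, \emph{Charge deficiency, charge transport and comparison of dimensions}, Comm. Math. Phys. 159 (1994).
\bibitem{BCHL} R. Balan, P. Casazza, C. Heil, Z. Landau, \emph{Density, overcompleteness, and localization of frames I}, J. Fourier Anal. Appl. 12 (2006).
\bibitem{BES} J. Bellissard, A. van Elst, H. Schulz-Baldes, \emph{The noncommutative geometry of the quantum Hall effect}, J. Math. Phys. 35 (1994).
\bibitem{Bo} A. Bols, \emph{Localization dichotomy for Hall insulators on the lattice}, arXiv:2610.08278.
\bibitem{BGL} A. Borichev, K. Gr\"ochenig, Yu. Lyubarskii, \emph{Frame constants of Gabor frames near the critical density}, J. Math. Pures Appl. 94 (2010).
\bibitem{BV1} M. Bownik, J. T. van Velthoven, \emph{Frame redundancy and Beurling density}, arXiv:2509.11887.
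\bibitem{BV2} M. Bownik, J. T. van Velthoven, \emph{Riesz sequences near the critical density}, arXiv:2609.21589.
\bibitem{Co} A. Connes, \emph{Non-commutative differential geometry}, Publ. Math. IH\'ES 62 (1985).
\bibitem{EV1} U. Enstad, J. T. van Velthoven, \emph{Exponential frames and Riesz sequences at the critical density}, arXiv:2511.20438.
\bibitem{EV2} U. Enstad, J. T. van Velthoven, \emph{A Balian--Low theorem for nilpotent Lie groups}, arXiv:2610.03200.
\bibitem{FS} D. Freeman, D. Speegle, \emph{The discretization problem for continuous frames}, Adv. Math. 345 (2019).
\bibitem{FGHKR} H. F\"uhr, K. Gr\"ochenig, A. Haimi, A. Klotz, J. L. Romero, \emph{Density of sampling and interpolation in reproducing kernel Hilbert spaces}, J. London Math. Soc. 96 (2017); arXiv:1607.07803.
\bibitem{GHOR} K. Gr\"ochenig, A. Haimi, J. Ortega-Cerd\`a, J. L. Romero, \emph{Strict density inequalities for sampling and interpolation in weighted spaces of holomorphic functions}, J. Funct. Anal. 277 (2019).
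\bibitem{GOR} K. Gr\"ochenig, J. Ortega-Cerd\`a, J. L. Romero, \emph{Deformation of Gabor systems}, Adv. Math. 277 (2015).
\bibitem{GRRV} K. Gr\"ochenig, J. L. Romero, D. Rottensteiner, J. T. van Velthoven, \emph{Balian--Low type theorems on homogeneous groups}, Anal. Math. 46 (2020).
\bibitem{GRS} K. Gr\"ochenig, J. L. Romero, M. Speckbacher, \emph{Lipschitz continuity of spectra of pseudodifferential operators in a weighted Sj\"ostrand class and Gabor frame bounds}, J. Spectr. Theory 13 (2023).
\bibitem{Ja} S. Jaffard, \emph{Propri\'et\'es des matrices ``bien localis\'ees'' pr\`es de leur diagonale et quelques applications}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 7 (1990).
\bibitem{LS} J. Lu, K. D. Stubbs, \emph{Algebraic localization of Wannier functions implies Chern triviality in non-periodic insulators}, arXiv:2107.10699.
\bibitem{LT} M. Ludewig, G. C. Thiang, \emph{Large-scale geometry obstructs localization}, arXiv:2204.12895.
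\bibitem{Lu} F. Luef, \emph{The Balian--Low theorem and noncommutative tori}, arXiv:1507.00793.
\bibitem{MMP} G. Marcelli, M. Moscolari, G. Panati, \emph{Localization of generalized Wannier bases implies Chern triviality in non-periodic insulators}, arXiv:2012.14407.
\bibitem{OS} J. Ortega-Cerd\`a, K. Seip, \emph{Beurling-type density theorems for weighted $L^p$ spaces of entire functions}, J. Anal. Math. 75 (1998).
\bibitem{PV} M. Pimsner, D. Voiculescu, \emph{Exact sequences for $K$-groups and Ext-groups of certain cross-product $C^*$-algebras}, J. Operator Theory 4 (1980).
\bibitem{RZE} E. I. Rashba, L. E. Zhukov, A. L. Efros, \emph{Orthogonal localized wave functions of an electron in a magnetic field}, Phys. Rev. B 55 (1997).
\bibitem{RP} V. Rossi, G. Panati, \emph{Algebraic localization of generalized Wannier bases implies Roe triviality in any dimension}, arXiv:2407.14235.
\bibitem{Seip} K. Seip, \emph{Density theorems for sampling and interpolation in the Bargmann--Fock space I}, J. Reine Angew. Math. 429 (1992).
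\end{thebibliography}

\end{document}
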